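\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Nondegenerate Solutions of Higher Odd-Gon Equations Are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nondegenerate finite-dimensional solutions of the non-constant $(2k+1)$-gon equation for every $k\ge3$, over an algebraically closed field of characteristic zero. Nondegenerate means that each tensor is invertible for every choice of $k$ inputs among its $2k$ legs. First, we show that every such solution is Gaussian: it consists of Clifford operators for uniquely determined finite Heisenberg groups. Next, we show that gauge classes of these solutions correspond bijectively to nondegenerate symplectic direct-sum solutions over finite abelian groups. In particular, there are finitely many classes in each dimension, and the cyclic quantum dilogarithm has no nondegenerate finite-dimensional analog for the heptagon or any higher odd-gon equation.
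\end{abstract}

\maketitle

\section{Introduction}

The pentagon equation,
\[
T^{(0)}_{12}T^{(2)}_{13}T^{(4)}_{23}=T^{(3)}_{23}T^{(1)}_{12},
\]
expresses the Pachner $(3,2)$-move, and it has a rich supply of finite-dimensional solutions. The invertible constant solutions, in which the five maps coincide, are described by Hopf algebras \cite{BS,Dav,Mil}. Among the non-constant solutions is the cyclic quantum dilogarithm of Faddeev and Kashaev \cite{FK,Kas}. It depends on continuous parameters, and it underlies the quantum hyperbolic invariants of $3$-manifolds \cite{BB}.

Dimakis and M\"uller-Hoissen \cite{DMH} placed the pentagon equation in the family of polygon equations. The $(2k+1)$-gon equation expresses the Pachner $(k+1,k)$-move in dimension $2k-1$. The next odd member of the family is the heptagon equation,
\[
T^{(0)}_{123}T^{(2)}_{145}T^{(4)}_{246}T^{(6)}_{356}=T^{(5)}_{356}T^{(3)}_{245}T^{(1)}_{123}.
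\]
A basic question is whether these equations have ``quantum'' solutions that could play the role of the quantum dilogarithm in dimensions $5,7,\dots$.

Two constructions of higher solutions have received most attention. Mihalache and Mochida \cite{MM1} stack commuting solutions of lower equations, and they also turn compatible pairs of polygon solutions into solutions of simplex equations. Dimakis and Korepanov \cite{DK} and Korepanov \cite{Kor1,Kor2} construct non-constant solutions in direct sums of vector spaces. In the solutions of \cite{Kor2}, any $k$ of the $2k$ faces of a simplex can serve as the inputs, and this property is used there to obtain all the other Pachner moves. Korepanov \cite{Kor1} observed that the known higher relations are linear, and in \cite{DK} the linear solutions and their cohomology were proposed as a starting point in the search for quantum ones. Structural results on the higher equations have been obtained in the set-theoretic setting \cite{MM2,MH}. We know of no earlier classification of their tensor solutions.

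In this paper, we determine all finite-dimensional solutions in which any $k$ faces can serve as the inputs. We call them nondegenerate. This is a Zariski-open condition, and we assume no unitarity, symmetry or ansatz. For every $k\ge3$, we prove that a nondegenerate solution is Gaussian (Theorem~\ref{thm:main}). It is the quantization of a symplectic direct-sum solution over finite abelian groups, and quantization is a bijection on equivalence classes (Theorem~\ref{thm:class}). Thus, in the nondegenerate case, the linearity observed by Korepanov is forced by the equation. It follows that there are no continuous parameters and that every complex solution is equivalent to a unitary one (Corollary~\ref{cor:rigid}). It also follows that a nontrivial solution can be extended only to boundedly many vertices (Corollary~\ref{cor:vertices}).

The proof attaches an algebra to each partial contraction of one side of the equation, and shows that all these algebras have the same dimension. For $k\ge3$ they can be compared in three ways, and this forces commutativity. That step is a linear counterpart of the theorem of Acz\'el, Belousov and Hossz\'u on quasigroups \cite{ABH}. It borrows the Krull--Schmidt argument from the normal basis theorem for Hopf--Galois extensions \cite{KC}, and the idea behind Cartier's theorem that group schemes in characteristic zero are reduced. Moving operators from one set of legs to another is a standard technique for perfect tensors \cite{PYHP}.

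Our results do not cover degenerate solutions, which include the stacked constant solutions of \cite{MM1}. We also do not treat even-gon equations, infinite-dimensional spaces or super vector spaces, and we do not attempt to list the direct-sum solutions themselves.

The paper is organized as follows. Section~\ref{sec:tensors} introduces nondegenerate and Gaussian tensors. In Section~\ref{sec:polygon}, we write the odd-gon equation as an equality of two tensor networks and prove two lemmas on such networks. In Section~\ref{sec:sym}, we construct symmetries of an arbitrary nondegenerate solution. Section~\ref{sec:class} contains the classification and its consequences.

The ground field $\Bbbk$ is algebraically closed of characteristic zero. The spaces on which tensors live are nonzero and finite-dimensional, and $k\ge2$.

\section{Nondegenerate and Gaussian tensors}\label{sec:tensors}

\subsection{Nondegenerate tensors}

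Let $\Theta\in V_1\otimes\cdots\otimes V_n$. We call the factors the \emph{legs} of $\Theta$. For a set $J$ of legs, put $V_J=\bigotimes_{j\in J}V_j$, and let $\End(V_J)$ act on $\Theta$ through the legs in $J$. We say that $\Theta$ is \emph{faithful on $J$} if $a\Theta=0$ implies $a=0$ for $a\in\End(V_J)$. Equivalently, the flattening $V_J^*\to V_{J^c}$ of $\Theta$ is injective. In this case $\Theta$ is faithful on every subset of $J$.

\begin{Definition}[nondegenerate tensor]
A tensor $T$ with $2k$ legs is \emph{nondegenerate} if it is faithful on every set of $k$ legs.
\end{Definition}

The flattenings along $k$ legs are then bijective, and all legs have the same dimension. For each set $J$ of $k$ legs, the rule
\begin{equation}\label{eq:delta}
aT=\delta_J(a)T
\end{equation}
defines an anti-isomorphism of algebras $\delta_J\colon\End(V_{J^c})\to\End(V_J)$.

A tensor is \emph{pure} if it has the form $v_1\otimes\cdots\otimes v_n$. The following fact is seen by computing the rank of a flattening.

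\begin{itemize}
\item[(P)] Let $u_\chi=a_{1,\chi}\otimes\cdots\otimes a_{n,\chi}$ with $n\ge2$, where for each $j$ the family $(a_{j,\chi})_\chi$ is linearly independent. Then every pure tensor in the span of the $u_\chi$ is a multiple of a single $u_\chi$.
\end{itemize}

\subsection{Gaussian tensors}

\begin{Definition}[frame]
A \emph{frame} of $V$ is an abelian subgroup $E\subset\PGL(V)$ whose representatives span $\End(V)$.
\end{Definition}

\begin{Lemma}\label{lem:frame}
Let $S,S'\subset\GL(V)$ be two sets, each spanning $\End(V)$. Suppose that every element of $S$ commutes with every element of $S'$ up to a scalar. Then $S$ and $S'$ have the same image in $\PGL(V)$, and this image is a frame of order $(\dim V)^2$.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset\PGL(V)$ be generated by $S'$. It acts faithfully on $\End(V)$ by conjugation, and its fixed space is $\Bbbk1$. The elements of $S$ are common eigenvectors and span $\End(V)$, so $\Gamma$ is abelian. The eigenspace containing $g\in S$ is $g$ times the fixed space. Hence $\End(V)$ is the direct sum of $(\dim V)^2$ one-dimensional eigenspaces, each spanned by an element of $S$. The image of $S$ therefore has order $(\dim V)^2$ and equals the centralizer of $\Gamma$ in $\PGL(V)$. This centralizer contains $\Gamma$, and $\Gamma$ contains the image of $S'$, which has at least $(\dim V)^2$ elements. So all these sets coincide.
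\end{proof}

In particular, representatives of a frame $E$ form a basis of $\End(V)$. Their commutators define a nondegenerate alternating bicharacter $\omega\colon E\times E\to\Bbbk^\times$. We call a finite abelian group with such a bicharacter \emph{symplectic}. We use the following standard facts on finite Heisenberg groups; see \cite[Section~1]{Mum}.

\begin{itemize}
\item[(H1)] Every symplectic group is isomorphic to some $A\times\Hom(A,\Bbbk^\times)$. It is thus realized as the frame of $\Bbbk[A]$ formed by translations and multiplications by characters. Every isomorphism of frames that preserves $\omega$ is induced by a linear isomorphism.
\item[(H2)] A subgroup $L\subset E$ on which $\omega$ is trivial has order at most $\dim V$. If equality holds, $L$ is called \emph{Lagrangian}. Then $V$ is the direct sum of the common eigenspaces of representatives of $L$. These eigenspaces are lines, and $E/L$ permutes them simply transitively.
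\end{itemize}

We identify $\PGL(V)$ with $\PGL(V^*)$ by $g\mapsto g^{-\tr}$. This takes frames to frames and inverts $\omega$. Given frames $E_j$ of $V_j$, the product $E_J=\prod_{j\in J}E_j$ is a frame of $V_J$. For a nonzero $T\in\bigotimes_jV_j$, let $L(T)\subset\prod_jE_j$ be the stabilizer of the line $\Bbbk T$. The bicharacter is trivial on $L(T)$.

\begin{Definition}[Gaussian tensor]
The tensor $T$ is \emph{Gaussian} with respect to the frames $E_j$ if $L(T)$ is Lagrangian.
\end{Definition}

These tensors are also known as stabilizer states. In the bases of (H1), their entries are given by a quadratic character on a coset of a subgroup \cite{BL}.

\begin{Lemma}\label{lem:gauss}
Let $T$ be a Gaussian tensor with $2k$ legs.
\begin{enumerate}
\item $T$ is nondegenerate if and only if $L(T)\to E_J$ is bijective for every set $J$ of $k$ legs.
\item If $T$ is nondegenerate, then the frames $E_j$ are determined by $T$.
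\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $T$ is faithful on $J$, then $L(T)\cap E_J$ is trivial. Conversely, if this intersection is trivial, then the vectors $gT$ for $g\in E_J$ lie in distinct eigenlines of $L(T)$. They are therefore independent, and $T$ is faithful on $J$. Since $L(T)\cap E_J$ is the kernel of $L(T)\to E_{J^c}$, the claim follows by comparing orders.

(2) Choose a set $J$ of $k$ legs with $j\notin J$. By (1), the subgroup of $L(T)$ supported on $J\cup\{j\}$ projects bijectively onto each of these $k+1$ factors. So $\delta_J$ takes representatives of $E_j$ to pure tensors satisfying the hypothesis of (P). Hence $E_j$ consists of the classes of those nonzero $a\in\End(V_j)$ for which $\delta_J(a)$ is pure.
\end{proof}

\section{Polygon equations}\label{sec:polygon}

We use the non-constant form of the equation given in \cite[Appendix~A]{MM1}.

\begin{Definition}[odd-gon equation]\label{def:gon}
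Assign a vector space $V(s)$ to each $(2k-2)$-face $s$ of $\Delta^{2k}=[0,1,\dots,2k]$, and a linear map
\[
T(p)\colon\ V(\partial_1p)\otimes V(\partial_3p)\otimes\cdots\otimes V(\partial_{2k-1}p)\to V(\partial_0p)\otimes V(\partial_2p)\otimes\cdots\otimes V(\partial_{2k-2}p)
\]
to each $(2k-1)$-face $p$. Put
\[
X=\{0,2,\dots,2k\},\qquad Y=\{1,3,\dots,2k-1\}.
\]
The \emph{$(2k+1)$-gon equation} states that the composite of the maps $T(\partial_x\Delta^{2k})$, $x\in X$, along their common faces equals the composite of the maps $T(\partial_y\Delta^{2k})$, $y\in Y$.

A solution is \emph{nondegenerate} if each $T(p)$ is a nondegenerate tensor. Two solutions are \emph{gauge equivalent} if there are isomorphisms $V(s)\to V'(s)$ that intertwine all the maps $T(p)$.
\end{Definition}

The dual equation of \cite{MM1} is obtained by replacing each $V(s)$ with its dual, so our results apply to it as well. In a nondegenerate solution all the spaces have the same dimension. We denote it by $D$, and we put $N=D^2$.

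It is convenient to forget the distinction between inputs and outputs. For $i\ne j$, let $s$ be the face that omits $i$ and $j$. Let $V_{ij}$ be $V(s)$ if $s$ is an output of $T(\partial_i\Delta^{2k})$, and $V(s)^*$ otherwise. This map becomes a tensor
\[
T_i\in\bigotimes_{j\ne i}V_{ij},
\]
whose legs we denote by $(i,j)$. The face $s$ is an output exactly when $j<i$ is even or $j>i$ is odd. Hence $V_{ji}=V_{ij}^*$ if $i$ and $j$ have the same parity, and $V_{ji}=V_{ij}$ otherwise.

For a subset $I$ of $X$ or of $Y$, let $\Theta_I$ be the contraction of the tensors $T_r$, $r\in I$, along all pairs of legs $(r,s)$, $(s,r)$ with $r,s\in I$. The equation reads
\begin{equation}\label{eq:gon}
\Theta_X=\Theta_Y\quad\text{in}\quad\bigotimes_{x\in X,\ y\in Y}V_{xy}.
\end{equation}

\begin{Example}\label{ex:RS}
Nondegenerate solutions exist for every $k$. The following one linearizes a direct-sum solution of the kind studied in \cite{DK,Kor2}. Choose distinct $t_0,\dots,t_{2k}\in\mathbb F_q$. Let every space be $\Bbbk[\mathbb F_q]$, identified with its dual by means of the standard basis, and put
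\[
T_i=\sum_{f\in\mathbb F_q[t],\ \deg f<k}\ \bigotimes_{j\ne i}|f(t_j)\rangle .
\]
By interpolation, $T_i$ is nondegenerate. For $Z=X$ or $Z=Y$, the terms of $\Theta_Z$ are indexed by the families $(f_r)_{r\in Z}$ with $f_r(t_s)=f_s(t_r)$. There are $q^{k(k+1)/2}$ such families in both cases. By counting, they are exactly the families $f_r=P(t_r,\cdot)$, where $P$ is a symmetric polynomial of degree less than $k$ in each of two variables. So both sides of \eqref{eq:gon} equal $\sum_P\bigotimes_{x,y}|P(t_x,t_y)\rangle$.
\end{Example}

In the next two lemmas, the tensors $T_i$ are nondegenerate but need not satisfy \eqref{eq:gon}.

\begin{Lemma}\label{lem:peel}
Let $J$ be a set of legs of $\Theta_I$. Suppose that $I$ can be ordered so that, for each $r\in I$, the number of predecessors of $r$ plus the number of legs of $T_r$ in $J$ is at most $k$. Then $\Theta_I$ is faithful on $J$.
\end{Lemma}

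\begin{proof}
Regard $T_r$ as a map whose inputs are its legs in $J$ and its legs leading to predecessors of $r$. This map is injective. The flattening of $\Theta_I$ along $J$ is the composite of these maps, each tensored with an identity.
\end{proof}

The second lemma is a simple case of the uniqueness theorem for injective tensor networks \cite{Mol}. We include a proof.

\begin{Lemma}\label{lem:network}
Let $k\ge3$, and let $Z=X$ or $Z=Y$. Then $\Theta_Z\ne0$. Suppose that $(T'_r)_{r\in Z}$ is another family of nondegenerate tensors on the same spaces, with $\Theta'_Z=\Theta_Z$. Then there are $F_{rs}\in\GL(V_{rs})$, for $r\ne s$ in $Z$, such that
\[
F_{sr}=F_{rs}^{-\tr}\qquad\text{and}\qquad T'_r=\Bigl(\bigotimes_{s\in Z\setminus r}F_{rs}\Bigr)T_r .
\]
\end{Lemma}

\begin{proof}
Put $W_r=\bigotimes_{s\in Z\setminus r}V_{rs}^*$. Let $\widehat T_r$ be the flattening of $T_r$ with domain $W_r$; it is injective. Let $\Omega\in\bigotimes_rW_r$ be the product of the pairings between $V_{rs}$ and $V_{sr}$. Then $\Theta_Z=(\bigotimes_r\widehat T_r)\Omega\ne0$.

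Since $\Omega$ is faithful on $W_r$, the image of $\widehat T_r$ is the span of the slices of $\Theta_Z$ on the uncontracted legs of $T_r$. The same holds for $T'_r$. So $\widehat T'_r=\widehat T_rH_r$ for some $H_r\in\GL(W_r)$, and $\bigotimes_rH_r$ fixes $\Omega$.

We claim that $a\in\End(W_r)$ belongs to $\End(V_{rs}^*)$ if and only if $a\Omega=b\Omega$ for some $b\in\End(W_s)$. For the ``only if'' part, take $b=a^\tr$. For the ``if'' part, let $c\in\End(V_{rt}^*)$ with $t\ne s$. Then $c\Omega=c^\tr\Omega$, where $c^\tr$ acts on $W_t$, and so
\[
ac\Omega=c^\tr a\Omega=c^\tr b\Omega=bc\Omega=cb\Omega=ca\Omega .
\]
Thus $a$ commutes with every such $c$, which proves the claim.

By the claim, conjugation by $H_r$ preserves each $\End(V_{rs}^*)$. By the Skolem--Noether theorem, $H_r=\bigotimes_sH_{rs}$. Each $H_{rs}\otimes H_{sr}$ multiplies the corresponding pairing by a scalar, and the product of these scalars is $1$. By moving scalars between the factors of the $H_r$, we can make each of them equal to $1$. Now take $F_{rs}=H_{rs}^\tr$.
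\end{proof}

\section{Symmetries of solutions}\label{sec:sym}

In this section, we fix a nondegenerate solution and an element $y\in Y$. We show that for $k\ge3$ the tensor $T_y$ is fixed by $N$ independent pure operators on its legs $(y,x)$, $x\in X$.

\subsection{Algebras from partial contractions}

For $r\in X$, put $A_r=\End(V_{ry})$, so that $\dim A_r=N$. For a nonempty proper subset $I\subsetneq X$, put
\[
A_I=\bigotimes_{r\in I}A_r,\qquad B_I=\bigotimes_{r\in I,\ s\in X\setminus I}\End(V_{rs}).
\]
These algebras act on disjoint sets of legs of $\Theta_I$. Define
\[
K_I=\{z\in A_I\mid z\Theta_I\in B_I\Theta_I\}.
\]
This is a unital subalgebra of $A_I$. Indeed, if $z\Theta_I=b\Theta_I$ and $z'\Theta_I=b'\Theta_I$, then $zz'\Theta_I=b'b\Theta_I$.

\begin{Lemma}\label{lem:upper}
For $r\in I$, the multiplication map $A_{I\setminus r}\otimes K_I\to A_I$ is injective. In particular, $\dim K_I\le N$.
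\end{Lemma}

\begin{proof}
We apply Lemma~\ref{lem:peel} twice, ordering $I$ so that $r$ comes last. First, $\Theta_I$ is faithful on the legs of $A_I$, because $|I|\le k$. Second, it is faithful on the legs of $A_{I\setminus r}\otimes B_I$. Indeed, the element in position $j<|I|$ gives the count
\[
(j-1)+1+(k+1-|I|)\le k,
\]
and $r$ gives the count $(|I|-1)+(k+1-|I|)=k$.

Suppose that $\sum_ia_iz_i=0$, where the $a_i\in A_{I\setminus r}$ are linearly independent and $z_i\Theta_I=b_i\Theta_I$ with $b_i\in B_I$. Then $\sum_ia_ib_i\Theta_I=0$, so $b_i=0$ by the second statement. Hence $z_i=0$ by the first.
\end{proof}

\begin{Lemma}\label{lem:slice}
If $|I|\ge2$ and $r\in I$, then $K_I\subset A_r\otimes K_{I\setminus r}$.
\end{Lemma}

\begin{proof}
Put $J=I\setminus r$, choose $x\in X\setminus I$, and put $O=X\setminus(I\cup\{x\})$. Let $M=A_r\otimes\bigotimes_{s\in O}\End(V_{rs})$. For $f\in M$ and a tensor $\theta$ with the same legs as $\Theta_J$, write $f*\theta$ for the contraction of $fT_r$ with $\theta$ along the legs $(r,s)$, $s\in J$.

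The linear map $f\otimes\theta\mapsto f*\theta$ is injective. To see this, write
\[
T_r=\sum e_\alpha\otimes e_\beta\otimes t_{\alpha\beta},
\]
where $(e_\alpha)$ is a basis for the legs labeled by $\{y\}\cup O$, and $(e_\beta)$ is a basis for the legs labeled by $J$. These are $k$ legs in all, so the $t_{\alpha\beta}$ are linearly independent. The coefficient of $t_{\alpha\beta}$ in $f*\theta$ is $fe_\alpha\otimes\langle\theta,e_\beta\rangle$, and these coefficients determine $f\otimes\theta$.

By \eqref{eq:delta}, an operator on the leg $(r,x)$ of $T_r$ can be replaced by an operator on the same $k$ legs. An operator on a contracted leg $(r,s)$ can be replaced by its transpose on the leg $(s,r)$ of $\Theta_J$, and this transpose belongs to $B_J$. Therefore $B_I\Theta_I$ lies in the image of $M\otimes B_J\Theta_J$.

Now let $z=\sum_ia_i\otimes z_i\in K_I$, where $(a_i)$ is a basis of $A_r$. Then $z\Theta_I=\sum_ia_i*(z_i\Theta_J)$. By injectivity, $z_i\Theta_J\in B_J\Theta_J$ for each $i$.
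\end{proof}

The polygon equation enters through the next lemma.

\begin{Lemma}\label{lem:dim}
\begin{enumerate}
\item Let $x\in X$ and $C=X\setminus x$. The map $\delta_C$ of the tensor $T_y$ restricts to an anti-isomorphism $A_x\to K_C$.
\item For every nonempty $I\subsetneq X$ we have $\dim K_I=N$, and the map in Lemma~\ref{lem:upper} is bijective. If $|I|\ge2$, the slices of $K_I$ by functionals on $A_r$ span $K_{I\setminus r}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $a\in A_x$. Since $aT_y=\delta_C(a)T_y$, we have $a\Theta_Y=\delta_C(a)\Theta_Y$. By \eqref{eq:gon}, the same identity holds for $\Theta_X$.

Write $\Theta_X=T_x*\Theta_C$, where $*$ is now the contraction along the $k$ legs $(x,c)$, $c\in C$. The map $\theta\mapsto T_x*\theta$ is injective. Moving $a$ to these $k$ legs of $T_x$ and transposing, we obtain $b\in B_C$ with $a\Theta_X=T_x*(b\Theta_C)$. Thus $\delta_C(a)\Theta_C=b\Theta_C$, that is, $\delta_C(a)\in K_C$. The map $A_x\to K_C$ is injective, so it is bijective by Lemma~\ref{lem:upper}.

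(2) We use downward induction on $|I|$, starting from (1). Suppose that $\dim K_I=N$ and $|I|\ge2$. Put $J=I\setminus r$, and let $K'\subset K_J$ be the span of the slices of $K_I$. For $s\in J$, Lemma~\ref{lem:upper} gives
\[
A_I=A_{I\setminus s}K_I\subset A_r\otimes A_{J\setminus s}K'.
\]
So $A_{J\setminus s}K'=A_J$, and $\dim K'\ge N$. By Lemma~\ref{lem:upper}, $K'=K_J$ has dimension $N$.
\end{proof}

\subsection{Three factors}

For $k\ge3$, any three elements of $X$ form a proper subset of $X$. This is what fails for the pentagon equation.

\begin{Proposition}\label{prop:three}
Let $k\ge3$, and let $p,q,r\in X$ be distinct. Then $K_{pqr}$ has a basis of the form $a_{p,\chi}\otimes a_{q,\chi}\otimes a_{r,\chi}$, $\chi=1,\dots,N$. Here $(a_{p,\chi})$, $(a_{q,\chi})$ and $(a_{r,\chi})$ are bases of $A_p$, $A_q$ and $A_r$ consisting of invertible elements.
\end{Proposition}

\begin{proof}
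Put $K=K_{pqr}$. For $\gamma\in A_r^*$, let $s_\gamma$ denote the slice map that applies $\gamma$ to the factor $A_r$. By Lemma~\ref{lem:slice}, it maps $K$ to $K_{pq}$.

\emph{Step 1. For generic $\gamma$, the maps $s_\gamma\colon K\to K_{pq}$ and $s_\gamma\colon K_{qr}\to A_q$ are bijective.}

Consider pairs $(Q,P)$, where $Q$ is a finite-dimensional vector space and $P\subset A_p\otimes Q$ is a subspace. A morphism $(Q,P)\to(Q',P')$ is a linear map $\varphi\colon Q\to Q'$ with $(1\otimes\varphi)P\subset P'$. These pairs form a full subcategory of the representations of the quiver with two vertices and $N$ parallel arrows, so the Krull--Schmidt theorem applies. Put
\[
R=(K_{qr},K),\qquad R'=(A_q,K_{pq}).
\]
The multiplication $A_r\otimes K_{qr}\to A_q\otimes A_r$ is bijective by Lemma~\ref{lem:dim}. It takes $A_r\otimes K$ into $K_{pq}\otimes A_r$, and hence onto it by dimension. Thus $R^{\oplus N}\cong R'^{\oplus N}$, and so $R\cong R'$.

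We show that every morphism $R\to R'$ is a slice map. Let $(b_i)$ be a basis of $A_q$. Suppose that morphisms $\varphi_i\colon R\to R'$ satisfy $\sum_ib_i\varphi_i(z)=0$ for all $z\in K_{qr}$. For $u\in K$, we then have
\[
\sum_i(1\otimes b_i)\cdot(1\otimes\varphi_i)(u)=0,\qquad(1\otimes\varphi_i)(u)\in K_{pq}.
\]
Lemma~\ref{lem:upper} gives $(1\otimes\varphi_i)(u)=0$. Since the slices of $K$ span $K_{qr}$, we get $\varphi_i=0$. So $A_q\otimes\Hom(R,R')$ embeds in $\Hom(K_{qr},A_q)$, and $\dim\Hom(R,R')\le N$.

On the other hand, the maps $s_\gamma$ are morphisms $R\to R'$. They form a space of dimension $N$, because $A_qK_{qr}=A_q\otimes A_r$. Hence some $s_\gamma$ is an isomorphism. This is an open condition on $\gamma$, and Step~1 follows.

\emph{Step 2. The space $K^*$ is a commutative algebra.}

Step~1 holds for every permutation of $p,q,r$. So we can choose $\alpha_0\in A_p^*$, $\beta_0\in A_q^*$ and $\gamma_0\in A_r^*$, each of which gives a bijective slice map on $K$ and on both two-factor algebras to which it applies. Let $\langle\alpha,\beta,\gamma\rangle\in\mathcal O=K^*$ be the restriction of $\alpha\otimes\beta\otimes\gamma$ to $K$.

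The maps $\alpha\mapsto\langle\alpha,\beta_0,\gamma_0\rangle$, $\beta\mapsto\langle\alpha_0,\beta,\gamma_0\rangle$ and $\gamma\mapsto\langle\alpha_0,\beta_0,\gamma\rangle$ are bijective. We use them to identify $A_p^*$, $A_q^*$ and $A_r^*$ with $\mathcal O$. Then $\alpha_0$, $\beta_0$ and $\gamma_0$ become the same element, which we call $1$, and
\[
\langle f,1,1\rangle=\langle1,f,1\rangle=\langle1,1,f\rangle=f .
\]
If $\langle f,g,1\rangle=\langle f',g',1\rangle$, then $f\otimes g$ and $f'\otimes g'$ agree on $s_{\gamma_0}(K)=K_{pq}$. It follows that $\langle f,g,h\rangle=\langle f',g',h\rangle$ for all $h$. The same replacement rule holds in each of the three positions.

Define $fg=\langle f,g,1\rangle$; this product has unit $1$. The replacement rule gives the following implications:
\begin{align*}
\langle1,1,h\rangle=\langle1,h,1\rangle&\ \Longrightarrow\ \langle f,1,h\rangle=fh,\\
\langle f,g,1\rangle=\langle fg,1,1\rangle&\ \Longrightarrow\ \langle f,g,h\rangle=\langle fg,1,h\rangle=(fg)h,\\
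\langle1,g,h\rangle=\langle1,gh,1\rangle&\ \Longrightarrow\ \langle f,g,h\rangle=\langle f,gh,1\rangle=f(gh),\\
\langle f,1,1\rangle=\langle1,1,f\rangle&\ \Longrightarrow\ fg=\langle f,g,1\rangle=\langle1,g,f\rangle=gf .
\end{align*}
So $\mathcal O$ is a commutative associative algebra of dimension $N$. The inclusion $K\subset A_p\otimes A_q\otimes A_r$ sends $u\in\mathcal O^*$ to the trilinear form $(f,g,h)\mapsto u(fgh)$.

\emph{Step 3. The algebra $\mathcal O$ is semisimple.}

A character $\chi$ of $\mathcal O$ gives a nonzero pure element $u_\chi=a\otimes b\otimes c$ of $K$. If $a'a=0$ for some $a'\in A_p$, then $a'u_\chi=0$, so $a'=0$ by Lemma~\ref{lem:upper}. Hence $a$ is invertible, and likewise $b$ and $c$. As $K$ is a finite-dimensional unital subalgebra, $u_\chi^{-1}\in K$.

Suppose that $\mathcal O$ is not semisimple. Then there are a character $\chi$ and a nonzero $\partial\in\mathcal O^*$ with $\partial(fg)=\partial(f)\chi(g)+\chi(f)\partial(g)$. The corresponding element of $K$ has the form
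\[
u_\partial=a'\otimes b\otimes c+a\otimes b'\otimes c+a\otimes b\otimes c'.
\]
So $\xi=u_\chi^{-1}u_\partial\in K$ is a sum of three commuting terms, each in one tensor factor. Therefore $u_t=u_\chi\exp(t\xi)\in K[[t]]$ is a pure tensor over $\Bbbk[[t]]$.

Regard $u_t$ as a map $\mathcal O\to\Bbbk[[t]]$. Purity gives $u_t(fg)u_t(1)=u_t(f)u_t(g)$, so $u_t/u_t(1)$ is an algebra homomorphism. Its image is a finite-dimensional subalgebra of $\Bbbk[[t]]$, and hence equals $\Bbbk$. Thus $u_t=u_t(1)\chi$. Comparing the coefficients of $t$ gives $\partial=\partial(1)\chi=0$, a contradiction.

Hence $\mathcal O\cong\Bbbk^N$. Its $N$ characters form a basis of $\mathcal O^*$, and the elements $u_\chi$ give the required basis of $K$.
\end{proof}

\begin{Proposition}\label{prop:sym}
Let $k\ge3$. There are $N$ pure operators
\[
h^{y,\chi}=\bigotimes_{r\in X}h_r^{y,\chi},\qquad\chi=1,\dots,N,
\]
that fix $T_y$, such that for each $r$ the $h_r^{y,\chi}$ are invertible and form a basis of $\End(V_{ry})$.
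\end{Proposition}

\begin{proof}
Choose $x\in X$ and $p\in C=X\setminus x$. Let $q\in C\setminus p$. Slicing the basis in Proposition~\ref{prop:three} gives a basis $a_{p,\chi}\otimes a_{q,\chi}$ of $K_{pq}$. By (P), the lines spanned by these tensors depend only on $K_{pq}$. So $K_{pq}$ singles out $N$ lines in $A_p$. Comparing $K_{pq}$ and $K_{pq'}$ with $K_{pqq'}$ shows that these lines do not depend on $q$. We can therefore use the same basis $(a_{p,\chi})$ for all $q$.

By Lemma~\ref{lem:slice}, $K_C\subset K_{pq}\otimes A_{C\setminus\{p,q\}}$ for every $q$. So $K_C$ lies in the span of the $N$ tensors $g_\chi=\bigotimes_{q\in C}a_{q,\chi}$, and it equals this span by Lemma~\ref{lem:dim}. Each $g_\chi^{-1}$ is a pure element of $K_C$. By (P), inversion permutes the lines $\Bbbk g_\chi$, so $(g_\chi^{-1})$ is also a basis of $K_C$.

Using Lemma~\ref{lem:dim}\,(1), define $h_x^{y,\chi}$ by $\delta_C(h_x^{y,\chi})=g_\chi^{-1}$. Then the operators $h^{y,\chi}=h_x^{y,\chi}\otimes g_\chi$ have the required properties.
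\end{proof}

\section{Classification of nondegenerate solutions}\label{sec:class}

\subsection{From tensor solutions to direct-sum solutions}

\begin{Theorem}\label{thm:main}
Let $k\ge3$, and let $\{T(p)\}$ be a nondegenerate solution of the $(2k+1)$-gon equation. Then there are unique frames $E(s)$ of the spaces $V(s)$ with respect to which every $T(p)$ is Gaussian. Conjugation by $T(p)$ gives a symplectic isomorphism
\begin{equation}\label{eq:t}
t(p)\colon\ E(\partial_1p)\times\cdots\times E(\partial_{2k-1}p)\to E(\partial_0p)\times\cdots\times E(\partial_{2k-2}p).
\end{equation}
\end{Theorem}

\begin{proof}
We construct frames $E_{ij}=E_{ji}$, first on the legs of the tensors $T_r$ with $r\in X$, and then on the remaining legs.

\emph{Step 1. The tensors $T_r$, $r\in X$.}

For $y\in Y$, the operator $h^{y,\chi}$ of Proposition~\ref{prop:sym} fixes $\Theta_Y=\Theta_X$. So the family $(h_r^{y,\chi}T_r)_{r\in X}$ has the same contraction as $(T_r)_{r\in X}$. By Lemma~\ref{lem:network},
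\begin{equation}\label{eq:F}
h_r^{y,\chi}\,T_r=\Bigl(\bigotimes_{s\in X\setminus r}F_{rs}^{y,\chi}\Bigr)T_r,\qquad F_{sr}^{y,\chi}=\bigl(F_{rs}^{y,\chi}\bigr)^{-\tr}.
\end{equation}

Fix $r$, $s$ and $y$. By \eqref{eq:F},
\[
F_{rs}^{y,\chi}\,T_r=\Bigl(h_r^{y,\chi}\otimes\bigotimes_{s'\in X\setminus\{r,s\}}\bigl(F_{rs'}^{y,\chi}\bigr)^{-1}\Bigr)T_r .
\]
The $N$ operators on the right act on $k$ legs, and they are linearly independent because the $h_r^{y,\chi}$ are. Hence $(F_{rs}^{y,\chi})_\chi$ is a basis of $\End(V_{rs})$.

For $y\ne y'$, the operators $h_r^{y,\chi}$ and $h_r^{y',\psi}$ act on different legs, so they commute. Their images under $\delta_{X\setminus r}$ are the pure tensors in \eqref{eq:F}, and these commute as well. Therefore $F_{rs}^{y,\chi}$ and $F_{rs}^{y',\psi}$ commute up to a scalar. By Lemma~\ref{lem:frame}, the classes of the $F_{rs}^{y,\chi}$, for fixed $y$, form a frame $E_{rs}$ that does not depend on $y$. By \eqref{eq:F}, $E_{sr}=E_{rs}$.

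It follows that, for fixed $r$ and $y$, the operators $\delta_{X\setminus r}(h_r^{y,\chi})$ commute up to scalars. So do the $h_r^{y,\chi}$, and by Lemma~\ref{lem:frame} their classes form a frame $E_{ry}$.

Equation \eqref{eq:F} now provides $N$ elements of $L(T_r)$ for each $y\in Y$. Multiplying them over all $y$ gives $N^k$ distinct elements. Hence $T_r$ is Gaussian.

\emph{Step 2. The tensors $T_y$, $y\in Y$.}

Consider the families $(e_r)_{r\in X}$, with $e_r\in L(T_r)$, such that the components of $e_r$ and $e_s$ in $E_{rs}=E_{sr}$ agree. Their components on the legs $(r,y)$ form a subgroup
\[
L_X\subset\prod_{r\in X,\ y\in Y}E_{ry}.
\]
This subgroup fixes the line $\Bbbk\Theta_X$, because the operators on contracted legs cancel.

Fix $x\in X$, and put $C=X\setminus x$. For each $y$, the projection $L_X\to\prod_{r\in C}E_{ry}$ is surjective. Indeed, order $X$ with $x$ last and choose the $e_r$ in turn. At each stage at most $k$ components of $e_r$ are prescribed, so a choice exists by Lemma~\ref{lem:gauss}\,(1).

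Represent an element of $L_X$ by a pure operator $\bigotimes_{y\in Y}g_y$ that fixes $\Theta_X=\Theta_Y$. Here $g_y=\bigotimes_{r\in X}g_{ry}$ acts on the legs $(y,r)$ of $T_y$. By Lemma~\ref{lem:network},
\begin{equation}\label{eq:G}
g_yT_y=\Bigl(\bigotimes_{y'\in Y\setminus y}G_{yy'}\Bigr)T_y,\qquad G_{y'y}=G_{yy'}^{-\tr}.
\end{equation}
Let the element of $L_X$ vary. The operators $g_y$ commute up to scalars. Since $T_y$ is faithful on its $k-1$ legs $(y,y')$, so do the $G_{yy'}$.

Next, \eqref{eq:G} can be rewritten as
\[
\Bigl(\bigotimes_{r\in C}g_{ry}\Bigr)T_y=\Bigl(g_{xy}^{-1}\otimes\bigotimes_{y'\in Y\setminus y}G_{yy'}\Bigr)T_y .
\]
By the surjectivity just proved, the operators on the left span the endomorphism algebra of their $k$ legs. By \eqref{eq:delta}, the same is true on the right. So the $G_{yy'}$ span $\End(V_{yy'})$. By Lemma~\ref{lem:frame}, their classes form a frame $E_{yy'}=E_{y'y}$. Equation \eqref{eq:G} gives at least $N^k$ elements of $L(T_y)$, and hence $T_y$ is Gaussian.

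The frames are unique by Lemma~\ref{lem:gauss}\,(2). By Lemma~\ref{lem:gauss}\,(1), the group $L(T(p))$ is the graph of a bijection from the input frame to the output frame. This bijection is conjugation by $T(p)$, so it preserves commutators.
\end{proof}

\subsection{From direct-sum solutions to tensor solutions}

\begin{Definition}[symplectic direct-sum solution]
A \emph{symplectic direct-sum solution} consists of symplectic groups $E(s)$ and symplectic isomorphisms $t(p)$ as in \eqref{eq:t}. These must satisfy the equation of Definition~\ref{def:gon}, with direct products in place of tensor products. The solution is \emph{nondegenerate} if the graph of each $t(p)$ projects bijectively onto any $k$ of its $2k$ factors. An \emph{isomorphism} of solutions is a family of symplectic isomorphisms $E(s)\to E'(s)$ that intertwine the maps $t(p)$.
\end{Definition}

\begin{Theorem}\label{thm:class}
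Let $k\ge3$. The assignment $\{T(p)\}\mapsto\{t(p)\}$ of Theorem~\ref{thm:main} induces a bijection between
\begin{enumerate}
\item gauge classes of nondegenerate solutions of the $(2k+1)$-gon equation on spaces of dimension $D$, and
\item isomorphism classes of nondegenerate symplectic direct-sum solutions on groups of order $D^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Conjugating by the two sides of the equation shows that the maps $t(p)$ form a direct-sum solution. It is nondegenerate by Lemma~\ref{lem:gauss}\,(1). Since the frames are unique, its isomorphism class depends only on the gauge class.

For surjectivity, let $\{t(p)\}$ be given. Realize each $E(s)$ as a frame by (H1). The graph $L_i$ of $t(\partial_i\Delta^{2k})$ is Lagrangian. Let $T_i$ span one of its eigenlines. Then $T_i$ is nondegenerate by Lemma~\ref{lem:gauss}\,(1), and $\Theta_X$ and $\Theta_Y$ are nonzero by Lemma~\ref{lem:network}.

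The two sides of the direct-sum equation have a common graph. It is Lagrangian, and it fixes both lines $\Bbbk\Theta_X$ and $\Bbbk\Theta_Y$. By (H2), $\Theta_X=(\bigotimes_yg_y)\Theta_Y$, where $g_y$ represents an element of $\prod_xE_{xy}$. Replacing each $T_y$ by $g_yT_y$ gives a solution of \eqref{eq:gon} and does not change the groups $L(T_y)=L_y$.

For injectivity, let $(T_i)$ and $(T_i')$ give isomorphic direct-sum solutions. By (H1), we may assume that they have the same spaces, frames and groups $L_i$. For $x\in X$, the subgroup $\prod_yE_{xy}$ is a complement of $L_x$. So (H2) gives $T'_x=(\bigotimes_yg_{xy})T_x$ for some $g_{xy}\in\GL(V_{xy})$. After the gauge transformation $(g_{xy})$, we have $T_x=T_x'$ for all $x\in X$, and hence $\Theta_Y=\Theta_Y'$. Lemma~\ref{lem:network} now gives a gauge transformation on the legs $(y,y')$ that takes each $T_y$ to $T_y'$. It does not affect the tensors $T_x$.
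\end{proof}

\subsection{Consequences}

\begin{Corollary}\label{cor:rigid}
Let $k\ge3$.
\begin{enumerate}
\item For each $D$, there are only finitely many gauge classes of nondegenerate solutions. In the variety of all solutions on spaces of dimension $D$, every irreducible component that contains a nondegenerate solution is the closure of the gauge orbit of a Gaussian solution.
\item Over $\mathbb C$, every nondegenerate solution is gauge equivalent to one in which all flattenings of each $T(p)$ along $k$ legs are unitary.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) There are finitely many direct-sum solutions on groups of order $D^2$, up to isomorphism. So the nondegenerate locus, which is open, is a finite union of orbits of the connected group $\prod_s\GL(V(s))$.

(2) In the proof of surjectivity above, use the unitary frames of (H1). For a set $J$ of $k$ legs, the vectors $gT_i$ with $g\in E_J$ lie in distinct eigenlines of $L_i$, so they are orthogonal. Hence the flattening of $T_i$ along $J$ is a multiple of a unitary. Normalizing $\|T_i\|^2=D^k$ makes all these flattenings unitary. Then both composites in the equation are unitary, so the operators $g_y$ can be chosen unitary.
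\end{proof}

State sums require weights on triangulations with many vertices. Let $I$ be a finite ordered set with $|I|\ge2k+1$. A \emph{solution on $I$} assigns a space $V(s)$ to each $(2k-1)$-element subset $s\subset I$, and a map $T(p)$ to each $2k$-element subset $p\subset I$. We require the $(2k+1)$-gon equation on every $(2k+1)$-element subset. For instance, Example~\ref{ex:RS} gives a solution on $q$ vertices with $D=q$.

\begin{Corollary}\label{cor:vertices}
Let $k\ge3$. If there is a nondegenerate solution on $I$ with $D>1$, then
\[
|I|\le D^2+2k-3 .
\]
In particular, there is no nondegenerate constant solution with $D>1$.
\end{Corollary}

\begin{proof}
Two $2k$-element sets containing $s$ lie in a common $(2k+1)$-element set. By Theorem~\ref{thm:main} and Lemma~\ref{lem:gauss}\,(2), each $V(s)$ thus has a well-defined frame $E(s)$, which we write additively. We label the leg $p\setminus v$ of $T(p)$ by $v$.

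Fix $s$ and a nonzero $e\in E(s)$. Choose three vertices of $s$, which we call $1,2,3$, and a set $O\subset s\setminus\{1,2,3\}$ with $|O|=k-2$. For $w\notin s$ and $a\in\{1,2,3\}$, let $P_a^w\subset L(T(s\cup w))$ consist of the elements that vanish on the legs labeled by $O\cup\{a\}$. By Lemma~\ref{lem:gauss}\,(1), each $P_a^w$ projects bijectively onto $E(s)$. Moreover, any two of these three groups are complementary in the subgroup of elements that vanish on $O$.

Let $m_1\in P_1^w$ project to $e$, and write $m_1=m_2+m_3$ with $m_a\in P_a^w$. Let $\lambda_w\in E(s)$ be the projection of $m_2$. Both $m_2$ and $m_3$ are nonzero, so $\lambda_w\notin\{0,e\}$. It suffices to show that the $\lambda_w$ are distinct, for then $|I|-(2k-1)\le D^2-2$.

Let $w\ne w'$, and consider the equation on $s\cup\{w,w'\}$, in the notation of Section~\ref{sec:polygon}. Let $\Lambda$ be the group of labelings of all pairs $\{i,j\}$ by elements of $E_{ij}$ whose restriction at each $i$ lies in $L(T_i)$. The direct-sum equation gives $|\Lambda|=N^{k(k+1)/2}$. A labeling that vanishes on $k$ pairs at $i$ vanishes on all pairs at $i$. So a labeling that vanishes at $k$ indices is zero.

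Let $Q_a\subset\Lambda$ consist of the labelings that vanish at the $k-1$ indices in $O\cup\{a\}$. Imposing these conditions one index at a time shows that $Q_a$ has index at most $N^kN^{k-1}\cdots N^2$. Hence $|Q_a|\ge N$. If $\{i,j\}$ is disjoint from $O\cup\{a\}$, then $Q_a\to E_{ij}$ is injective by the previous paragraph, and so it is bijective.

Suppose that $\lambda_w=\lambda_{w'}=\lambda$. Choose $q_a\in Q_a$ with values $e$, $\lambda$ and $e-\lambda$, respectively, on the pair $\{w,w'\}$, which corresponds to the face $s$. Then $q_1-q_2-q_3$ vanishes at the $k$ indices in $O\cup\{w,w'\}$, so it is zero. But on the pair $\{2,3\}$, the labelings $q_2$ and $q_3$ vanish and $q_1$ does not. This is a contradiction.

Finally, a constant solution gives a solution on every $I$.
\end{proof}

\begin{Remark}
Take a set-theoretic solution on a finite set in which any $k$ faces of a simplex determine the others bijectively. Weight its linearization by a $\Bbbk^\times$-valued polygon cocycle in the sense of \cite{Kor2}. The flattenings along $k$ legs are invertible monomial matrices, so the resulting solution is nondegenerate. For $k\ge3$, it is therefore Gaussian in suitable frames, whatever the degree of the cocycle.

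More generally, a contraction of Gaussian tensors along legs with matching frames is Gaussian or zero, and a closed contraction is a Gauss sum up to normalization; see \cite{BL}. So for $k\ge3$, state sums built from the maps $T(p)^{\pm1}$ of a nondegenerate solution on $I$ are Gauss sums over finite abelian groups.
\end{Remark}

\begin{Remark}
Both hypotheses of Theorem~\ref{thm:main} are needed. For $k=2$, the matrix dilogarithms of \cite{BB,Kas} are nondegenerate for generic parameters, since their tetrahedral symmetries interchange the three flattenings. They vary in continuous families in a fixed dimension.

For $k\ge3$, one can stack the pentagon solution of any finite group $G$ with an identity map \cite[Proposition~4.1]{MM1}. This gives a degenerate solution of the $(2k+1)$-gon equation. The slices on one input-output pair span a copy of $\Bbbk[G]$. For a Gaussian tensor such a span is spanned by elements of a frame, so it is a twisted group algebra of an abelian group. This is impossible when $G$ is nonabelian.
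\end{Remark}

\end{document}
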